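\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\id}{id}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\mathrm d}
\newcommand{\F}{\mathbb F}
\newcommand{\bE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Man}{\Delta\mathsf{Man}}
\newcommand{\VBV}{\Delta'\mathsf{VBVect}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the equivalence between graded manifolds of type $\Delta$ and $n$-fold vector bundles with odd vector fields\par}
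\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The iterated odd tangent functor turns a non-negatively $\mathbb Z^r$-graded manifold into a multiple vector bundle with a family of odd vector fields. E.~Vishnyakova characterized the resulting bundles by six properties of these vector fields and proved that the construction is an equivalence of categories.

We give a short self-contained proof of this theorem for every weight system, every choice of parities, and both smooth and complex-analytic manifolds. The main step concerns a single function. If it is annihilated by suitable vector fields, it extends uniquely to a family that behaves like the iterated differentials of a coordinate. This fact and a homotopy formula give the bijection on morphisms and a local normal form for the objects.
\end{abstract}

\section{Introduction}

\textsf{Graded manifolds and multiple vector bundles.} The coordinates of a non-negatively $\mathbb Z^r$-graded manifold have weights in a finite set $\Delta$, the type of the manifold. For $\Delta=\{0,\alpha,\ldots,n\alpha\}$ one obtains $\mathbb Z$-graded manifolds of degree $n$. If all weights in $\Delta$ have coefficients $0$ or $1$, one obtains multiple vector bundles \cite{GR,Vo}.

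Differentiation leads from the first kind of type to the second. For instance, let a coordinate $\xi$ have weight $2\alpha$ and give the de Rham differential $\dd$ the weight $\beta-\alpha$. Then $\dd\xi$ has weight $\alpha+\beta$ and serves as a coordinate on a double vector bundle. For a general graded manifold $\cN$ one takes several anticommuting differentials and keeps the coordinates whose weights have only the coefficients $0$ and $1$. The result is a multiple vector bundle $\F(\cN)$, on which the differentials survive as odd vector fields.

\medskip

\noindent\textsf{Geometrization of graded manifolds.} One would like to know which structure on a multiple vector bundle allows us to recover a graded manifold from it. The table lists several answers.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
{\bf Graded manifolds} & {\bf Structure on the bundle} & {\bf References}\\
\hline
degree $2$ & a metric or an involution & \cite{LB,CM,JL}\\
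\hline
degree $n$ & an action of $S_n$ & \cite{BGR,HJ,Vi2,GGR}\\
\hline
type $\Delta$ & odd commuting vector fields & \cite{Vi1}\\
\hline
\end{tabular}
\end{center}

The second line was established for purely even graded bundles by A.~Bruce, J.~Grabowski and M.~Rotkiewicz \cite{BGR}. M.~Heuer and M.~Jotz \cite{HJ} treated $\mathbb N$-manifolds by comparing cocycles. Later proofs were given by E.~Vishnyakova \cite{Vi2}, using a covering with a universal property, and by K.~Grabowska, J.~Grabowski and M.~Rotkiewicz \cite{GGR}, using polarization and parity reversion. These results concern one $\mathbb Z$-grading, and the action of the symmetric group is part of the data.

Our subject is the third line, which is Theorem~2 of \cite{Vi1}. There the grading is by $\mathbb Z^r$ and no group action is given. The only proof that we know is the original one. It builds the graded manifold weight by weight from exact sequences of sheaves, together with an isomorphism onto the given bundle. At each stage the new components of this isomorphism must be shown to be well defined, multiplicative and compatible with the vector fields. This takes two auxiliary families of functors and several nested inductions \cite[Sections 7.3 and 7.4]{Vi1}.

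\medskip

\noindent\textsf{Main result.} We prove that $\F$ is an equivalence between the categories $\Man$ and $\VBV$ of \cite{Vi1} (Theorem~\ref{main}). The simplification comes from extending one function at a time instead of a homomorphism of algebras. By Lemma~\ref{extension}, a function in a suitable joint kernel of the vector fields extends uniquely to a family that obeys the same linear relations as the differentials of a coordinate. For a graded domain $\cU$ the structure sheaf of $\F(\cU)$ is a free algebra, so such families define morphisms to $\F(\cU)$ and no compatibility with products has to be checked. This description of morphisms shows that $\F$ is full and faithful and that every object is locally of the form $\F(\cU)$. The local pieces then glue. No result of the papers above is used in the proof.

Several ingredients are borrowed. The functor, the six properties and the idea of moving functions between weights by the operators $\D_b^{-1}\D_c$ come from \cite{Vi1}. Our Propositions~\ref{kernel} and~\ref{image} are also found there, and we reprove them by Cartan's homotopy formula for an Euler vector field. Fullness is likewise derived in \cite{Vi1} from Proposition~\ref{kernel}. The plan of combining a universal property for domains with adapted coordinates and gluing has counterparts for symmetric bundles in \cite{Vi2,GGR,HJ}. What we add is Lemma~\ref{extension} and the reduction of the theorem to it.

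\section{Graded manifolds of type $\Delta$}

\subsection{Weights}

Let $\mathbb K=\mathbb R$ or $\mathbb C$. Manifolds, maps and functions are smooth in the first case and complex-analytic in the second. Fix symbols $\alpha_1,\ldots,\alpha_r$, the {\it basic weights}, and give each of them an arbitrary parity. A {\it weight} is an integer combination of basic weights, and its parity is defined by additivity.

We write $\gamma[\varepsilon]$ for the coefficient of a basic weight $\varepsilon$ in $\gamma$, and we say that $\gamma$ {\it contains} $\varepsilon$ if $\gamma[\varepsilon]>0$. A weight is {\it non-negative} if all its coefficients are non-negative, and {\it multiplicity free} if they all lie in $\{0,1\}$.

\begin{definition}
A {\it weight system of rank $r$} is a finite set $\Delta$ of non-negative weights that includes $0,\alpha_1,\ldots,\alpha_r$.
\end{definition}

\subsection{Graded manifolds and their coordinates}

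\begin{definition}
A {\it graded domain of type $\Delta$} is an open subset of some $\mathbb K^p$ with a sheaf $\cO$ of supercommutative algebras, freely generated over the sheaf $\cO_0$ of functions by finitely many {\it fibre coordinates}. Each fibre coordinate has a weight in $\Delta\setminus\{0\}$ and the parity of this weight. A {\it graded manifold of type $\Delta$} is a $\mathbb Z^r$-graded ringed space that is locally isomorphic to such domains, with a fixed number of coordinates of each weight.

A {\it morphism} $\Phi$ consists of a map $\psi$ of the underlying manifolds and a weight preserving homomorphism $\Phi^*$ of structure sheaves that extends $\psi^*$. We say that $\Phi$ lies {\it over} $\psi$. The resulting category is $\Man$. If all weights in $\Delta$ are multiplicity free, its objects are called {\it $r$-fold vector bundles of type $\Delta$}.
\end{definition}

By freeness, a morphism to a graded domain over a given map $\psi$ amounts to an arbitrary choice of images of the fibre coordinates among the global sections of the corresponding weights.

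Let $\cO_\gamma$ be the component of weight $\gamma$ of a structure sheaf. It vanishes unless $\gamma$ is non-negative. Its {\it decomposable part} is
$$
\cP_\gamma=\sum_{\mu+\nu=\gamma,\ \mu,\nu\ne0}\cO_\mu\cO_\nu .
$$
For $\gamma\neq 0$ the coordinates of weight $\gamma$ give a local basis of the $\cO_0$-module $\cO_\gamma/\cP_\gamma$.

\begin{lemma}\label{inverse}
Let $\Psi$ be a morphism of graded domains over the identity. Suppose that for each $\gamma\ne0$ the images under $\Psi^*$ of the coordinates of weight $\gamma$ give a basis of $\cO_\gamma/\cP_\gamma$. Then $\Psi$ is an isomorphism.
\end{lemma}

\begin{proof}
Induction on the sum of the coefficients of $\gamma$ shows that the image of $\Psi^*$ includes $\cP_\gamma$ and therefore $\cO_\gamma$. The two domains have the same number of coordinates of each weight. So in each weight $\Psi^*$ is a surjection between free $\cO_0$-modules of the same finite rank, and hence a bijection.
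\end{proof}

\section{The functor $\F$}

In this section we recall the construction of \cite[Section 5]{Vi1} and fix notation.

\subsection{The weight system $\Delta'$}

Put $n_i=\max_{\delta\in\Delta}\delta[\alpha_i]$ and introduce new basic weights $\beta_{ji}$, where $1\le i\le r$ and $2\le j\le n_i$. We call them {\it letters} and denote them by $b,c,e,m$. The letter $b=\beta_{ji}$ has {\it colour} $i$, and we write $\alpha_b=\alpha_i$. The parity of $b$ is opposite to that of $\alpha_b$. Let $n$ be the number of letters and $r'=r+n$.

For $\delta\in\Delta$ and a word $w=b_1\ldots b_k$, possibly empty, put
$$
\delta_w=\delta+(b_1-\alpha_{b_1})+\dots+(b_k-\alpha_{b_k}).
$$
We call $w$ {\it admissible} for $\delta$ if $\delta_w$ is multiplicity free. This means that the letters of $w$ are distinct and that, for every $i$, the number of its letters of colour $i$ is $\delta[\alpha_i]$ or $\delta[\alpha_i]-1$. We set
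$$
\Delta'=\{\delta_w \mid \delta\in\Delta,\ w\text{ admissible for }\delta\}.
$$
Equivalently, a multiplicity free weight belongs to $\Delta'$ if and only if replacing each letter $b$ by $\alpha_b$ turns it into an element of $\Delta$. In particular, $\delta_w$ determines $\delta$, and it determines $w$ up to order.

The {\it standard word} $w(\delta)$ consists of the letters $\beta_{ji}$ with $2\le j\le\delta[\alpha_i]$, in some fixed order. It is admissible, and we write $\delta^*=\delta_{w(\delta)}$.

\subsection{Construction of $\F$}

Let $\cN$ be a graded manifold of type $\Delta$. Form its $n$ times iterated odd tangent bundle. It carries anticommuting de Rham differentials $\dd_b$, one for each letter, and we give $\dd_b$ the weight $b-\alpha_b$. In a chart, its functions are polynomials over $\cO_0$ in the fibre coordinates of $\cN$ and in the iterated differentials of all coordinates of $\cN$.

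Let $\cA$ be the quotient of this sheaf by the ideal generated by the elements whose weight has a negative coefficient. Only the coefficients of the $\alpha_i$ can be negative, and $\dd_b$ does not increase them. So $\dd_b$ induces an odd derivation $\D_b$ of $\cA$. It kills $\cA_0=\cO_0$, because its weight has a negative coefficient.

For $w=b_1\ldots b_k$ put $\D_w=\D_{b_1}\cdots\D_{b_k}$. This expression is skew-symmetric in the letters. In a chart, $\cA$ is freely generated over $\cO_0$ by the elements $\D_w\xi$. Here $\xi$ is a fibre coordinate of weight $\delta$, the word $w$ has distinct letters and is taken up to order, and $\delta_w$ is non-negative.

The structure sheaf of $\F(\cN)$ is the subalgebra of $\cA$ generated by its components of multiplicity free weight. Thus $\F(\cN)$ is an $r'$-fold vector bundle of type $\Delta'$, and its fibre coordinates are the $\D_w\xi$ with $w$ admissible. We have
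$$
\cA_\delta=(\cO_\cN)_\delta\quad(\delta\in\Delta),\qquad
\cA_\gamma=(\cO_{\F(\cN)})_\gamma\quad(\gamma\in\Delta').
$$
The derivations $\D_b$ restrict to vector fields on $\F(\cN)$, since for admissible $w$
\begin{equation}\label{model}
\D_b(\D_w\xi)=
\begin{cases}
\D_{bw}\xi&\text{if $bw$ is admissible},\\
0&\text{otherwise.}
\end{cases}
\end{equation}

A morphism $\Phi$ lifts to the iterated tangent bundles, and the lift preserves weights and commutes with every $\dd_b$. It therefore induces a morphism $\F(\Phi)$ that commutes with every $\D_b$ and satisfies
\begin{equation}\label{lift}
\F(\Phi)^*(\D_w\xi)=\D_w(\Phi^*\xi).
\end{equation}
This defines the functor $\F$. It commutes with restriction to open subsets of the underlying manifold.

\section{Odd vector fields on $\F(\cN)$}

For a weight $\gamma$ let
\begin{equation}\label{S}
\cS_\gamma=\{f\text{ of weight }\gamma \mid \D_bf=0\text{ for every letter $b$ contained in }\gamma\}.
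\end{equation}
In this section $f$ ranges over the sections of $\cA$. Later we use the same notation for any bundle with vector fields $\D_b$.

\begin{lemma}\label{homotopy}
Let $b$ be a letter, $\alpha=\alpha_b$, and let $\gamma$ be a weight with $\gamma[b]=0$.
\begin{enumerate}
\item[(a)] If $\gamma[\alpha]\ge1$, then $\D_b:\cA_\gamma\to\cA_{\gamma+b-\alpha}\cap\Ker\D_b$ is an isomorphism.
\item[(b)] If $\gamma[\alpha]\ge2$, then $\D_b:\cS_\gamma\to\cS_{\gamma+b-\alpha}$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may work in a chart. Up to sign, the generators of $\cA$ are the elements $u=\D_w\xi$ with $b$ not in $w$, together with $\D_bu$ for those $u$ whose weight contains $\alpha$. For the remaining $u$ we have $\D_bu=0$. Define an odd $\cO_0$-linear derivation $K$ of weight $\alpha-b$ by
$$
Ku=0,\qquad K(\D_bu)=\mu[\alpha]\,u,\qquad\text{where $\mu$ is the weight of $u$.}
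$$
The even derivation $K\D_b+\D_bK$ multiplies both $u$ and $\D_bu$ by $\mu[\alpha]$. Hence it acts on each $\cA_\nu$ as the scalar $\nu[\alpha]+\nu[b]$. For $\nu=\gamma$ and for $\nu=\gamma+b-\alpha$ this scalar equals $\gamma[\alpha]$. As $K$ vanishes on $\cA_\gamma$, the map $K/\gamma[\alpha]$ is the required inverse.

(b) Let $f\in\cA_\gamma$ and let $c$ be a letter contained in $\gamma$. The weight of $\D_cf$ still satisfies the hypothesis of (a). So $\D_cf=0$ if and only if $\D_b\D_cf=0$, that is, if and only if $\D_c\D_bf=0$. Now (b) follows from (a).
\end{proof}

\begin{proposition}\label{kernel}
For every $\delta\in\Delta$ the map $\D_{w(\delta)}:(\cO_\cN)_\delta\to\cS_{\delta^*}$ is an isomorphism.
\end{proposition}

\begin{proof}
We have $(\cO_\cN)_\delta=\cS_\delta$, because $\delta$ contains no letters. Apply Lemma~\ref{homotopy}(b) once for each letter of $w(\delta)$. The letters of colour $i$ lower the coefficient of $\alpha_i$ from $\delta[\alpha_i]$ to $1$, so this coefficient is at least $2$ before each such step.
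\end{proof}

\section{Equivalence of categories}

\subsection{The category $\VBV$}

An object of $\VBV$ is an $r'$-fold vector bundle $\bE$ of type $\Delta'$, with structure sheaf $\cO$, together with odd vector fields $\D_b$ of weight $b-\alpha_b$, one for each letter. They must have the six properties of \cite[Section 7.1]{Vi1}, which we list in the same order.

\begin{enumerate}
\item Each $\D_b$ is $\cO_0$-linear.
\item $\D_b\D_c+\D_c\D_b=0$ for all letters $b,c$.
\item If $\gamma$ and $\gamma+b-\alpha_b$ lie in $\Delta'$, then $\D_b:\cO_\gamma\to\cO_{\gamma+b-\alpha_b}$ is an isomorphism.
\item $\cO_\gamma=\cS_\gamma+\cP_\gamma$ for all $\gamma\in\Delta'$.
\end{enumerate}
Let $b\neq c$ be letters of one colour and $\alpha=\alpha_b$. Let $\theta$ be a multiplicity free weight containing none of $\alpha,b,c$, such that $\alpha+b+\theta\in\Delta'$. Then $\alpha+c+\theta$ and $b+c+\theta$ also lie in $\Delta'$, and Property~3 gives an isomorphism
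$$
T_{cb}=-\D_b^{-1}\D_c:\ \cO_{\alpha+b+\theta}\longrightarrow\cO_{\alpha+c+\theta}.
$$
\begin{enumerate}
\setcounter{enumi}{4}
\item If $e$ is a third letter of this colour, not contained in $\theta$, then $T_{ec}T_{cb}=T_{eb}$ on $\cO_{\alpha+b+\theta}\cap\Ker\D_b$.
\item $T_{cb}(\cS_{\alpha+b+\theta})=\cS_{\alpha+c+\theta}$.
\end{enumerate}
The sign in $T_{cb}$ absorbs the sign in the cocycle condition of \cite{Vi1}. Morphisms in $\VBV$ are the morphisms of type $\Delta'$ that commute with all $\D_b$.

\begin{proposition}\label{image}
The functor $\F$ takes values in $\VBV$.
\end{proposition}

\begin{proof}
Properties 1 and 2 and the condition on morphisms hold by construction. In Property~3 the weight $\gamma+b-\alpha_b$ does not contain $\alpha_b$, so $\D_b$ kills all functions of this weight, and Lemma~\ref{homotopy}(a) applies. Property~4 holds because each coordinate $\D_w\xi$ lies in $\cS_{\delta_w}$.

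By Lemma~\ref{homotopy}(a), every section of $\cO_{\alpha+b+\theta}\cap\Ker\D_b$ equals $\D_bg$ for some $g\in\cA_{2\alpha+\theta}$. From $\D_c\D_bg=-\D_b\D_cg$ we get
$$
T_{cb}(\D_bg)=\D_cg.
$$
Hence both sides of Property~5 send $\D_bg$ to $\D_eg$. The same formula gives Property~6, since $\cS_{\alpha+b+\theta}=\D_b\cS_{2\alpha+\theta}$ and $\cS_{\alpha+c+\theta}=\D_c\cS_{2\alpha+\theta}$ by Lemma~\ref{homotopy}(b).
\end{proof}

\subsection{Chains of functions}

Let $\bE$ be an object of $\VBV$ and let $\delta\in\Delta$. The next definition imitates the family $(\D_w\xi)$ attached to a coordinate $\xi$ of weight $\delta$.

\begin{definition}
A {\it chain of weight $\delta$} on $\bE$ is a family of global sections $y_w$ of $\cS_{\delta_w}$, indexed by the words admissible for $\delta$, which is skew-symmetric in the letters of $w$ and satisfies
\begin{equation}\label{chain}
\D_cy_w=y_{cw}\qquad\text{whenever $w$ and $cw$ are admissible.}
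\end{equation}
\end{definition}

If $w$ is admissible and $cw$ is not, then $\D_cy_w=0$. Indeed, either $c$ occurs in $w$, and we use $y_w\in\cS_{\delta_w}$, or $\delta_w$ does not contain $\alpha_c$, and the weight of $\D_cy_w$ has a negative coefficient. So chains are exactly the skew-symmetric families of sections $y_w\in\cO_{\delta_w}$ that obey the relations (\ref{model}).

\begin{lemma}\label{extension}
For each global section $s$ of $\cS_{\delta^*}$ there is exactly one chain of weight $\delta$ with $y_{w(\delta)}=s$. Moreover $y_w=L_w(s)$, where $L_w:\cO_{\delta^*}\to\cO_{\delta_w}$ is independent of $s$ and is, up to sign, a composition of isomorphisms from Property~3 and their inverses.
\end{lemma}

\begin{proof}
Let $X$ be a set of letters that includes those of $w(\delta)$. Define an {\it $X$-chain} in the same way as a chain, using only words with letters in $X$. If $X$ consists of the letters of $w(\delta)$, the admissible words are the permutations of $w(\delta)$, and an $X$-chain is just a section of $\cS_{\delta^*}$. It therefore suffices to extend an $X$-chain $y$ uniquely when one letter $m$ is added to $X$. Put $\alpha=\alpha_m$. By skew-symmetry, we have to define $y_{mv}$ for the admissible words $mv$, where $v$ is a word in $X$.

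\smallskip

\noindent{\bf Step 1, uniqueness.} If $\delta_{mv}$ does not contain $\alpha$, then $v$ is admissible and (\ref{chain}) forces
\begin{equation}\label{first}
y_{mv}=\D_my_v .
\end{equation}
Otherwise $\delta_{mv}=\alpha+m+\theta$. Then $v$ has $\delta[\alpha]-2$ letters of the colour of $m$, while $X$ has at least $\delta[\alpha]-1$. Choose a letter $b\in X$ of this colour that does not occur in $v$. The words $bv$ and $bmv$ are admissible, so (\ref{chain}) forces $\D_by_{mv}=y_{bmv}=-y_{mbv}=-\D_my_{bv}$. That is,
\begin{equation}\label{second}
y_{mv}=T_{mb}\,y_{bv}.
\end{equation}
This proves uniqueness. The two formulas also give the assertion about $L_w$.

\smallskip

\noindent{\bf Step 2, existence.} The right side of (\ref{second}) does not depend on $b$. Indeed, let $c$ be another choice. In the $X$-chain we have $\D_by_{cv}=y_{bcv}=-y_{cbv}=-\D_cy_{bv}$, so $y_{cv}=T_{cb}y_{bv}$. Since $\D_by_{bv}=0$, Property~5 gives
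$$
T_{mc}\,y_{cv}=T_{mc}T_{cb}\,y_{bv}=T_{mb}\,y_{bv}.
$$

Formulas (\ref{first}) and (\ref{second}) are skew-symmetric in the letters of $v$, so they define a skew-symmetric extension of $y$. The section $y_{mv}$ lies in $\cS_{\delta_{mv}}$, by Property~2 in case (\ref{first}) and by Property~6 in case (\ref{second}).

It remains to check (\ref{chain}) when $m$ occurs in $cw$. For $c=m$ this is (\ref{first}). Otherwise we may take $w=mv$, and we must show that
$$
\D_cy_{mv}=-y_{mcv}.
$$
If $c$ has the colour of $m$, then $\delta_{mv}$ contains $\alpha$. Formula (\ref{second}) with $b=c$, followed by (\ref{first}), gives $\D_cy_{mv}=-\D_my_{cv}=-y_{mcv}$.

If $c$ has another colour, then $y_{mv}$ and $y_{mcv}$ are defined by the same one of the two formulas. By Property~2, $\D_c$ anticommutes with $\D_m$ and $\D_b$, so it commutes with $T_{mb}$. In the two cases we obtain, respectively,
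\begin{align*}
\D_cy_{mv}&=-\D_m\D_cy_v=-\D_my_{cv}=-y_{mcv},\\
\D_cy_{mv}&=T_{mb}\D_cy_{bv}=-T_{mb}\,y_{bcv}=-y_{mcv}.\qedhere
\end{align*}
\end{proof}

\begin{example}
Let $\Delta=\{0,\alpha_1,\ldots,4\alpha_1\}$ and $\delta=2\alpha_1$, and denote the three letters by $2,3,4$. A chain amounts to sections $y_j\in\cO_{\alpha_1+\beta_{j1}}$ with $\D_jy_k+\D_ky_j=0$ for all $j,k$. Starting from $y_2\in\Ker\D_2$, we must put $y_3=T_{32}y_2$ and $y_4=T_{42}y_2$. Property~6 gives $\D_3y_3=\D_4y_4=0$. The one remaining relation says that $y_4=T_{43}y_3$, and this is Property~5.
\end{example}

\begin{proposition}\label{universal}
Let $\cU$ be a graded domain of type $\Delta$, and let $\psi$ be a map from the underlying manifold of $\bE$ to that of $\cU$. For each fibre coordinate $\xi$ of $\cU$, of weight $\delta$, choose a global section $s_\xi$ of the sheaf $\cS_{\delta^*}$ on $\bE$. Then there is exactly one morphism $\Psi:\bE\to\F(\cU)$ in $\VBV$ over $\psi$ such that
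$$
\Psi^*(\D_{w(\delta)}\xi)=s_\xi\qquad\text{for all }\xi .
$$
Every morphism $\bE\to\F(\cU)$ in $\VBV$ over $\psi$ arises in this way, and $\Psi^*(\D_w\xi)=L_w(s_\xi)$.
\end{proposition}

\begin{proof}
Since $\F(\cU)$ is a graded domain, a morphism of type $\Delta'$ over $\psi$ amounts to skew-symmetric families $y^\xi_w=\Psi^*(\D_w\xi)$, one for each $\xi$. The difference $\Psi^*\D_b-\D_b\Psi^*$ is a derivation along $\Psi^*$ that kills functions of weight $0$. So it vanishes if and only if it vanishes on all $\D_w\xi$. By (\ref{model}), this holds for all $b$ if and only if each $y^\xi$ is a chain. Now apply Lemma~\ref{extension}.
\end{proof}

\subsection{$\F$ is an equivalence of categories}

\begin{proposition}\label{faithful}
For any $\cN$ and $\cN'$ in $\Man$, the functor $\F$ maps the morphisms $\cN\to\cN'$ bijectively onto the morphisms $\F(\cN)\to\F(\cN')$ in $\VBV$.
\end{proposition}

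\begin{proof}
Fix a map $\psi$ of the underlying manifolds. Morphisms over $\psi$ of either kind can be restricted and glued over open subsets of the target. So we may assume that $\cN'$ is a graded domain. Then a morphism $\Phi:\cN\to\cN'$ is a choice of a section $f_\xi=\Phi^*\xi$ of $(\cO_\cN)_\delta$ for each fibre coordinate $\xi$ of weight $\delta$. By Proposition~\ref{universal}, a morphism $\F(\cN)\to\F(\cN')$ is a choice of sections $s_\xi$ of $\cS_{\delta^*}$. By (\ref{lift}), the functor acts on these data as $s_\xi=\D_{w(\delta)}f_\xi$. This is a bijection by Proposition~\ref{kernel}.
\end{proof}

\begin{proposition}\label{local}
Every object $\bE$ of $\VBV$ is locally isomorphic, over the identity, to $\F(\cU)$ for a graded domain $\cU$ of type $\Delta$.
\end{proposition}

\begin{proof}
First we show that each isomorphism $\D_b:\cO_\gamma\to\cO_{\gamma'}$ of Property~3 maps $\cP_\gamma$ onto $\cP_{\gamma'}$. The Leibniz rule gives $\D_b\cP_\gamma\subset\cP_{\gamma'}$. Conversely, $\gamma'$ contains $b$ and does not contain $\alpha_b$. So $\cP_{\gamma'}$ is locally spanned over $\cO_0$ by products $\eta u$, where $\eta$ is a coordinate whose weight $\mu$ contains $b$, and $u$ is a monomial of non-zero weight. Neither of these two weights contains $\alpha_b$. Hence $\D_bu=0$ and $\mu-b+\alpha_b\in\Delta'$. By Property~3 we have $\eta=\D_b\eta'$ for some $\eta'$ of weight $\mu-b+\alpha_b$, and then $\eta u=\D_b(\eta'u)$ lies in $\D_b\cP_\gamma$. It follows that each $L_w$ induces an isomorphism
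\begin{equation}\label{quotient}
\cO_{\delta^*}/\cP_{\delta^*}\longrightarrow\cO_{\delta_w}/\cP_{\delta_w}.
\end{equation}

Now let $W$ be a sufficiently small chart around a given point. By Property~4, for each $\delta\in\Delta\setminus\{0\}$ there are sections of $\cS_{\delta^*}$ over $W$ that give a basis of $\cO_{\delta^*}/\cP_{\delta^*}$. Let $\cU$ be the graded domain over $W$ that has one fibre coordinate $\xi$ of weight $\delta$ for each of these sections, and denote the section by $s_\xi$.

Proposition~\ref{universal} provides a morphism $\Psi:\bE|_W\to\F(\cU)$ over the identity with $\Psi^*(\D_w\xi)=L_w(s_\xi)$. Every weight in $\Delta'$ has the form $\delta_w$, so by (\ref{quotient}) the hypothesis of Lemma~\ref{inverse} holds. Thus $\Psi$ is invertible, and its inverse also commutes with the $\D_b$.
\end{proof}

\begin{proposition}\label{surjective}
Every object $\bE$ of $\VBV$ is isomorphic to $\F(\cN)$ for some $\cN$ in $\Man$.
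\end{proposition}

\begin{proof}
Cover the underlying manifold by open sets $W_k$ with isomorphisms $\Psi_k:\bE|_{W_k}\to\F(\cU_k)$ as in Proposition~\ref{local}. Each $\cU_k$ has as many coordinates of weight $\delta$ as $\bE$ has of weight $\delta^*$. By Proposition~\ref{faithful}, over $W_k\cap W_l$ there is a unique morphism $\Phi_{kl}:\cU_l\to\cU_k$ with $\F(\Phi_{kl})=\Psi_k\Psi_l^{-1}$. Uniqueness gives $\Phi_{kk}=\id$ and $\Phi_{jk}\Phi_{kl}=\Phi_{jl}$. Therefore the domains $\cU_k$ glue to a graded manifold $\cN$ of type $\Delta$ on the underlying manifold of $\bE$. The transition maps of $\F(\cN)$ are the $\Psi_k\Psi_l^{-1}$, so the $\Psi_k$ glue to an isomorphism $\bE\to\F(\cN)$ in $\VBV$.
\end{proof}

We arrive at Vishnyakova's theorem \cite[Theorem 2]{Vi1}.

\begin{theorem}\label{main}
For every weight system $\Delta$ and every choice of parities of its basic weights, in the smooth as well as in the complex-analytic setting, the functor $\F:\Man\to\VBV$ is an equivalence of categories.
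\end{theorem}

\begin{proof}
The functor is defined by Proposition~\ref{image}, full and faithful by Proposition~\ref{faithful}, and essentially surjective by Proposition~\ref{surjective}.
\end{proof}

\begin{remark}
The proof shows the role of each of the last three properties. Property~5 makes a chain independent of the choices in its construction. Property~6 keeps its members in the joint kernels. Property~4 supplies enough chains to form a coordinate system. By Proposition~\ref{kernel}, the functions of weight $\delta\in\Delta$ on the reconstructed manifold are the sections of $\cS_{\delta^*}$.
\end{remark}

\begin{thebibliography}{BGR}

\bibitem[BGR]{BGR} {\it Bruce A.J., Grabowski J., Rotkiewicz M.} Polarisation of graded bundles. SIGMA 12 (2016), 106, 30 pages.

\bibitem[CM]{CM} {\it del Carpio-Marek F.} Geometric structures on degree 2 manifolds. PhD thesis, IMPA, Rio de Janeiro, 2015.

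\bibitem[GGR]{GGR} {\it Grabowska K., Grabowski J., Rotkiewicz M.} Equivalence functors in graded supergeometry. arXiv:2505.06366.

\bibitem[GR]{GR} {\it Grabowski J., Rotkiewicz M.} Higher vector bundles and multi-graded symplectic manifolds. J. Geom. Phys. 59 (2009), 1285--1305.

\bibitem[HJ]{HJ} {\it Heuer M., Jotz M.} A geometrisation of $\mathbb N$-manifolds. arXiv:2305.19851.

\bibitem[JL]{JL} {\it Jotz Lean M.} N-manifolds of degree 2 and metric double vector bundles. arXiv:1504.00880.

\bibitem[LB]{LB} {\it Li-Bland D.} LA-Courant algebroids and their applications. PhD thesis, University of Toronto, 2012.

\bibitem[Vi1]{Vi1} {\it Vishnyakova E.} Graded manifolds of type $\Delta$ and $n$-fold vector bundles. Lett. Math. Phys. 109 (2019), 243--293. Section and theorem numbers refer to arXiv:1611.09407.

\bibitem[Vi2]{Vi2} {\it Vishnyakova E.} Multiplicity-free covering of a graded manifold. arXiv:2409.02211.

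\bibitem[Vo]{Vo} {\it Voronov Th.} $Q$-manifolds and Mackenzie theory. Comm. Math. Phys. 315 (2012), 279--310.

\end{thebibliography}

\end{document}
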